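\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathscr M}
\newcommand{\D}{\mathscr D}
\newcommand{\Sk}{\mathscr S}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\db}{\bar\partial}
\newcommand{\IC}{\mathbf{IC}}

\begin{document}

\title[Hypersurfaces in singular symplectic quotients]{Symplectic hypersurfaces and the Lefschetz theorem\\ for singular symplectic quotients}
\author{Claude}
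\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact symplectic quotient by a compact connected Lie group, however singular, contains a symplectic hypersurface which is transversal to all strata and satisfies the Lefschetz hyperplane theorem in intersection cohomology. This extends Donaldson's theorem from manifolds and orbifolds to arbitrary reduced spaces. The proof rests on a lower bound for a pointwise version of the Witten integral which is uniform on the singular zero level of the momentum map. In the K\"ahler case the same bound gives the size of the invariant Bergman kernel at every point of that level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a compact connected Lie group $G$ act in a Hamiltonian way on a symplectic manifold $(M,\omega)$ of dimension $2n$, with momentum map $\J:M\to\g^\ast$. Throughout the paper we put
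\[
Z:=\J^{-1}(\{0\}),\qquad \M:=Z/G,
\]
and assume that $Z$ is compact. We assume neither that $M$ is compact nor that $0$ is a regular value. By Sjamaar and Lerman \cite{SL}, the reduced space $\M$ is stratified by symplectic manifolds. Its singularities are in general worse than those of an orbifold.

The intersection cohomology and the quantization of $\M$ have been studied through the Witten integral \cite{Wi,JKKW}, an oscillatory integral over $M\times\g$ with phase $\J(p)(X)$. K\"uster and Ramacher \cite{KR} expanded this integral to all orders at singular values for circle actions, with these two applications in view. Since one integrates over $M$, the outcome consists of numbers attached to $\M$. In this paper we integrate over the group only. The outcome is then a section of a line bundle over $\M$, and we use such sections to construct subspaces of $\M$.

For a projective variety, the basic inductive tool in the study of intersection cohomology is the passage to a general hyperplane section. Our first result provides this tool for all reduced spaces. We write $IH^\ast$ for intersection cohomology of middle perversity with coefficients in an arbitrary field.

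\begin{thm}\label{thm:1}
Suppose that $\M$ has pure dimension $2m$, as is the case if it is connected. Then some invariant open neighborhood of $Z$ contains a closed $G$-invariant symplectic submanifold $D$ of codimension $2$ whose symplectic quotient $\D:=(Z\cap D)/G$ has the following properties.
\begin{enumerate}[leftmargin=*]
\item $\D$ meets each stratum of $\M$ in a symplectic submanifold of codimension $2$, possibly empty. A neighborhood of $\D$ in $\M$ is a disc bundle over $\D$, each fiber of which lies in a single stratum.
\item For each stratum $\Sigma$ of dimension $2d$, the pair $(\Sigma,\Sigma\cap\D)$ is $(d-1)$-connected.
\item One has $H^i(\M\setminus\D;\Z)=0$ and $IH^i(\M\setminus\D)=0$ for $i>m$.
\item The restriction map $IH^i(\M)\to IH^i(\D)$ is bijective for $i<m-1$ and injective for $i=m-1$.
\end{enumerate}
\end{thm}

Since $\D$ is again a compact symplectic quotient, the theorem can be iterated.

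\begin{cor}\label{cor:1}
For each $0\le l<m$, the space $\M$ contains a compact symplectic quotient $\D_l$ of dimension $2l$ which meets only strata of codimension at most $2l$, and such that $IH^i(\M)\to IH^i(\D_l)$ is bijective for $i<l$ and injective for $i=l$. If all non-open strata have codimension greater than $2l$, then $\D_l$ is a closed symplectic manifold.
\end{cor}

As the Guillemin--Sternberg principle \cite{GS} suggests, the hypersurfaces are cut out by invariant sections upstairs. Suppose that $M$ carries a $G$-equivariant prequantum line bundle $L$, see Section \ref{sec:preq}. There is an integer $k_0\geq1$ such that the stabilizer $G_z$ acts trivially on $L_z^{k_0}$ for all $z\in Z$. Fix an invariant almost complex structure $I$ compatible with $\omega$. When dealing with $L^k$, we measure all tensors in the metric $k\omega(\cdot,I\cdot)$ and denote its distance function by $d_k$.

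\begin{thm}\label{thm:2}
There are constants $C,\eta>0$ such that for every sufficiently large $k\in k_0\N$ there is a $G$-invariant section $s$ of $L^k$ with
\begin{equation}\label{eq:ah}
|\nabla^js|\le C,\qquad |\nabla^j\db s|\le Ck^{-1/2}\qquad\text{on }M,\quad 0\le j\le3,
\end{equation}
and
\begin{equation}\label{eq:tr}
|s|+|\nabla s|\ge\eta\qquad\text{on }Z.
\end{equation}
If $\M$ has pure dimension and $k$ is large in terms of $C$ and $\eta$, the zero set near $Z$ of any such section has the properties of $D$ in Theorem \ref{thm:1}.
\end{thm}

The analysis behind these theorems has a consequence which is new already for projective manifolds. With $dg$ the Haar probability measure on $G$, put
\begin{equation}\label{eq:vk}
v_k(z):=\int_{\{g\in G\,:\,d_k(gz,z)<1\}}dg .
\end{equation}

\begin{thm}\label{thm:3}
Let $M$ be compact K\"ahler, with $L$ and the $G$-action holomorphic, and let $(s_i)$ be an orthonormal basis of $H^0(M,L^k)^G$. There is a constant $C$ such that
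\[
C^{-1}k^n\,v_k(z)\le\sum_i|s_i(z)|^2\le C\,k^n\,v_k(z)
\]
for all $z\in Z$ and all sufficiently large $k\in k_0\N$.
\end{thm}

\begin{rem*}
\begin{enumerate}[leftmargin=*]
\item Theorem \ref{thm:1} needs no integrality assumption. By the shifting trick it applies at every value $\zeta\in\g^\ast$ with compact fiber.
\item In general \eqref{eq:tr} cannot hold on all of $M$. At a fixed point with $\J\neq0$, every invariant section of $L^k$ vanishes together with its derivative once $k$ is large.
\item For fixed $z$, the quantity $v_k(z)$ is of order $k^{-\dim(Gz)/2}$. The exponent jumps from stratum to stratum, and Theorem \ref{thm:3} describes the transition uniformly.
\end{enumerate}
\end{rem*}

\medskip
\textbf{Methods.} Donaldson's construction \cite{Do} adds up Gaussian sections, each concentrated near one point. Averaging a Gaussian over $G$ gives an invariant section, but the average is an oscillatory integral which degenerates near the singular strata and might cancel there. The main point is to exclude this uniformly. We show that for every point of $Z$ and every small scale, there is an orbit in $Z$ at distance comparable to that scale which looks flat at that scale. The average over this orbit is close to a Gaussian integral over a linear subspace, and so it does not vanish. With these averages at hand we can run Donaldson's perturbation scheme on $M$ itself, without any induction over the strata. For the Lefschetz theorem we build an invariant Liouville flow which preserves $Z$. It contracts $\M\setminus\D$ onto a set which has at most half the dimension in each stratum, and this is exactly what the support conditions for intersection cohomology require.

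\medskip
\textbf{Previous results.} If $M$ is projective, so is $\M$, and Theorem \ref{thm:1} follows from Bertini's theorem and the Lefschetz theorems of Goresky and MacPherson \cite{GM1,GM2}. For trivial $G$ it is due to Donaldson \cite{Do}. His method was developed further by Auroux \cite{Au}, and Giroux \cite{Gi} showed that the complement can be given a Weinstein structure. Gironella, Mu\~noz and Zhou \cite{GMZ} extended the existence theorem and the Lefschetz theorem for real cohomology to symplectic orbifolds, using averages over the finite local groups. To our knowledge, no such result was available for symplectic quotients with other singularities. It does not help to pass to a partial desingularization as in \cite{MS}. A Donaldson hypersurface there meets the exceptional fibers, so that its image in $\M$ passes through every isolated singular point that was blown up.

The intersection cohomology of reduced spaces was studied in \cite{LT,JKKW}, and a Riemann--Roch formula for singular circle reductions was derived from the Witten integral in \cite{DIR}. At regular values, invariant Bergman kernels have complete asymptotic expansions by Paoletti \cite{Pa} and Ma and Zhang \cite{MZ}. Scaling limits near a singular point of the momentum map are the subject of recent work of Galasso \cite{Ga}. The sections that we attach to orbits are instances of the isotropic states of \cite{BPU,Io}. There the isotropic submanifold is fixed, whereas ours degenerate as $k\to\infty$.

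The perturbation scheme of Section \ref{sec:trans} is Donaldson's. The disc bundle of Section \ref{sec:near} is the one used by Biran \cite{Bi}. Section \ref{sec:compl} adapts the Morse theory of Andreotti and Frankel in its symplectic form \cite{CE,Gi}.

\medskip
\textbf{Applications and outlook.} By Corollary \ref{cor:1}, the intersection cohomology of $\M$ below the middle degree is that of a smaller reduced space. Arguments by induction on the dimension thus become available without a complex structure. We do not construct Lefschetz pencils, which would require control of the derivatives of invariant sections along the strata. Nor do we obtain a complete expansion of the pointwise Witten integral. We only determine its size.

\medskip
\textbf{Structure of the paper.} Section \ref{sec:2} fixes the setting and introduces the pointwise Witten integral. Section \ref{sec:3} contains its estimates and the construction of transversal invariant sections. Their zero sets are studied in Section \ref{sec:4}, and the main results are deduced in Section \ref{sec:5}.

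\section{Background and setup}\label{sec:2}

\subsection{Hamiltonian actions and reduced spaces}

For $X\in\g$ let $\widetilde X_p=\frac{d}{dt}|_{t=0}\,e^{tX}p$ and $J(X)=\langle\J,X\rangle$, so that $dJ(X)=\iota_{\widetilde X}\omega$. We use the following consequence of the Marle--Guillemin--Sternberg normal form, see \cite[Section 2]{SL}. It holds for all compact groups, connected or not.

\begin{prop}\label{prop:nf}
Let $z\in Z$ and $H=G_z$, and let $\m\subset\g$ be an $H$-invariant complement of the Lie algebra of $H$. There are a unitary $H$-module $V$, with quadratic momentum map $\J_V$, and an equivariant diffeomorphism from an invariant neighborhood of $Gz$ onto a neighborhood of the zero section in $G\times_H(\m^\ast\times V)$. It sends $z$ to $[1,0,0]$, and $Z$ to the set of points $[g,0,v]$ with $\J_V(v)=0$.
\end{prop}

The \emph{strata} of $\M$ are the connected components of the images of the orbit type subsets of $Z$. By \cite{SL}, they are finite in number, and each is a manifold on which $\omega$ induces a symplectic form. Moreover, $\M$ is locally conical along each stratum, and each component of $\M$ has a dense open stratum. If $\M$ has pure dimension $2m$, it is therefore an oriented pseudomanifold with even-dimensional strata.

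We then denote by $\IC$ its intersection complex \cite{GM1}, normalized to be the constant sheaf in degree $0$ on the open strata. Its cohomology sheaves $\mathcal H^j(\IC)$ are locally constant on the strata, and
\begin{equation}\label{eq:supp}
\mathcal H^j(\IC)|_\Sigma=0\qquad\text{for }j>m-d,\quad\dim\Sigma=2d .
\end{equation}

\subsection{Prequantization}\label{sec:preq}

An \emph{equivariant prequantum line bundle} is a $G$-equivariant Hermitian line bundle $L$ with an invariant unitary connection of curvature $-i\omega$ such that
\begin{equation}\label{eq:kostant}
\frac{d}{dt}\Big|_{t=0}e^{-tX}s(e^{tX}p)=\big(\nabla_{\widetilde X}s-iJ(X)s\big)(p)
\end{equation}
for all sections $s$. For $z\in Z$, the identity component of $G_z$ acts trivially on $L_z$ by \eqref{eq:kostant}. Since only finitely many orbit types occur in $Z$, an integer $k_0$ as in the introduction exists. For $k\in k_0\N$, each unit vector in $L^k_z$ extends to an invariant section over $Gz$, and this section is parallel by \eqref{eq:kostant}.

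One can always achieve prequantizability without changing the momentum map, and hence without changing $\M$.

\begin{lem}\label{lem:rational}
On some invariant neighborhood of $Z$ there are invariant symplectic forms $\omega'$, arbitrarily $C^0$-close to $\omega$ and with the same momentum map $\J$, such that $(N\omega',N\J)$ admits an equivariant prequantum line bundle for some $N\in\N$.
\end{lem}

\begin{proof}
We may assume that $M$ is the interior of a compact $G$-manifold with boundary. In the Cartan model, a class in $H^2_G(M;\R)$ is represented by a closed invariant $2$-form $\beta$ and an equivariant map $\nu:M\to\g^\ast$ with $d\nu(X)=\iota_{\widetilde X}\beta$. The exact pairs are those with $\beta=d\theta$ and $\nu(X)=-\theta(\widetilde X)$ for an invariant $1$-form $\theta$.

Let $\mathcal V\subset H^2_G(M;\R)$ consist of the classes which restrict to zero on every orbit in $Z$. This subspace is defined over $\Q$. It contains the class of $(\omega,\J)$, because both $\omega$ and $\J$ pull back to zero on these orbits.

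Let $(\beta,\nu)$ represent a class in $\mathcal V$. It is exact on a tube around each orbit in $Z$. Cover $Z$ by finitely many such tubes, with primitives $\theta_i$, and choose invariant cutoff functions $\chi_i$ with $\sum\chi_i=1$ near $Z$. Then $\theta=\sum\chi_i\theta_i$ satisfies $\nu(X)=-\theta(\widetilde X)$ near $Z$. Hence a basis of $\mathcal V$ can be represented by pairs $(\beta_j,\nu_j)$ with $\nu_j=0$ near $Z$.

On a small neighborhood of $Z$, the form $\omega'=\omega+\sum t_j\beta_j$ is symplectic for small $t_j$ and has momentum map $\J$. For a dense set of $(t_j)$, the class of $(\omega',\J)/2\pi$ is rational. A multiple of it is then integral, and so comes from an equivariant prequantum line bundle \cite[Chapter 6]{GGK}.
\end{proof}

\subsection{The pointwise Witten integral}

From now on and until Section \ref{sec:5}, we fix $L$ and $I$, and $k$ is a large element of $k_0\N$. Positive constants $c,C$ and the constants implied by $O(\cdot)$ are independent of $k$ and of the points involved. Open balls for $d_k$ are denoted by $B_k(x,R)$. Everything takes place in a compact neighborhood of $Z$. By comparing volumes one finds that, for each $\rho>0$,
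\begin{equation}\label{eq:pack}
\text{a $\rho$-separated subset of $Z$ has at most $C_\rho(1+R)^{2n}$ points in $B_k(x,R)$.}
\end{equation}

Let $\chi$ be a cutoff function on $\R$, equal to $1$ near $0$ and supported below the injectivity radius near $Z$. Let $\tau_k(x,y):L^k_y\to L^k_x$ denote parallel transport along the short geodesic. For $y$ near $Z$ put
\[
Q_k(x,y):=\chi(d_1(x,y))\,e^{-d_k(x,y)^2/4}\,\tau_k(x,y).
\]
This kernel is $G$-equivariant. As a function of $x$ it satisfies, for each $j$,
\begin{equation}\label{eq:Q}
|\nabla^jQ_k(x,y)|+k^{1/2}|\nabla^j\db Q_k(x,y)|\le C_j\,e^{-d_k(x,y)^2/5},
\end{equation}
compare \cite[Section 2]{Do}. Indeed, use the coordinates $x=\exp_y(v/\sqrt k)$ and trivialize $L^k$ by radial parallel transport. The connection and the almost complex structure then differ from $d-\frac i2\omega_y(v,dv)$ and $I_y$ by terms which are $O(k^{-1/2}(1+|v|^2))$, together with their derivatives. For these model structures $e^{-|v|^2/4}$ is holomorphic, and the cutoff contributes only exponentially small terms.

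\begin{definition}
The \emph{pointwise Witten integral} is
\[
W_k(x,p):=\int_GQ_k(x,gp)\circ g\;dg\ \in\ \mathrm{Hom}(L^k_p,L^k_x).
\]
\end{definition}

By \eqref{eq:kostant}, the phase of the integrand at $x=p$ and $g=e^X$ is $kJ(X)(p)$, up to terms of higher order in $X$. This is the phase of the Witten integral in \cite{KR} with $\varepsilon=1/k$. For each $e\in L^k_p$, the section $W_k(\cdot,p)e$ is $G$-invariant.

\section{Asymptotic estimates}\label{sec:3}

\subsection{Upper bounds}

\begin{lem}\label{lem:upper}
For $p\in Z$, $x\in M$ and $R\ge0$, the set $\{g:d_k(x,gp)\le R\}$ has Haar measure at most $C(1+R)^{2n}v_k(p)$. Consequently, for each $j$,
\begin{equation}\label{eq:W}
|\nabla^jW_k(x,p)|+k^{1/2}|\nabla^j\db W_k(x,p)|\le C_j\,v_k(p)\,e^{-d_k(x,Gp)^2/6}.
\end{equation}
\end{lem}

\begin{proof}
Choose a maximal $1$-separated family of points $g_ip$ within distance $R$ of $x$. By \eqref{eq:pack} it has at most $C(1+R)^{2n}$ members. The set in question is covered by the sets $\{g:d_k(gp,g_ip)<1\}$, each of which has measure $v_k(p)$. Now \eqref{eq:W} follows from \eqref{eq:Q} and the inequality
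\[
e^{-d_k(x,gp)^2/5}\le e^{-d_k(x,Gp)^2/6}\,e^{-d_k(x,gp)^2/30}.\qedhere
\]
\end{proof}

\subsection{Orbits which are flat at a given scale}

Near a singular stratum, an orbit may be very small in some directions and large in others, with many different length scales in between. We show that one can avoid all of these scales by moving slightly within $Z$.

\begin{definition}\label{def:flat}
Let $p_\nu$ converge to a point $z$ of a $G$-manifold of dimension $N$, and let $0<r_\nu\to0$. The orbits $Gp_\nu$ are \emph{flat at the scale $r_\nu$} if there are a linear subspace $\Lambda\subset\R^N$ and embeddings $\Theta_\nu$ of open sets $\Omega_\nu\subset\R^N$ into the manifold such that:
\begin{enumerate}[leftmargin=*]
\item each compact subset of $\R^N$ lies in almost all $\Omega_\nu$, and $\Theta_\nu(0)=p_\nu$;
\item in a chart around $z$, the maps $(\Theta_\nu-p_\nu)/r_\nu$ converge in $C^\infty_{\mathrm{loc}}$ to a linear isomorphism;
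\item $\Theta_\nu^{-1}(Gp_\nu)=\Lambda\cap\Omega_\nu$.
\end{enumerate}
\end{definition}

By Taylor's formula, condition (2) does not depend on the chart.

\begin{lem}\label{lem:flat}
Consider a Hamiltonian action of any compact Lie group $G$. Let $z_\nu\to z$ be a convergent sequence in the zero level, and let $0<r_\nu\to0$. After passing to a subsequence, there are points $p_\nu$ in the zero level, at distance $O(r_\nu)$ from $z_\nu$, whose orbits are flat at the scale $r_\nu$.
\end{lem}

\begin{proof}
We argue by induction on the stabilizer $H=G_z$, ordering compact groups first by dimension and then by number of components. Apply Proposition \ref{prop:nf} and write $V=V^H\oplus V'$. Then
\[
\kappa(\xi,\alpha,a,b):=[\exp\xi,\alpha,a+b],\qquad(\xi,\alpha,a,b)\in\m\times\m^\ast\times V^H\times V',
\]
defines a chart around $z$. In this chart the zero level is given by $\alpha=0$ and $b\in Z'$, where the cone $Z'$ is the zero level of the $H$-module $V'$. The orbit of $(\xi,0,a,b)$ is $\m\times\{0\}\times\{a\}\times Hb$. Write $z_\nu=\kappa(\xi_\nu,0,a_\nu,b_\nu)$.

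We claim that, along a subsequence, there are points $b'_\nu\in Z'$ with $|b_\nu'-b_\nu|=O(r_\nu)$ whose $H$-orbits in $V'$ are flat at the scale $r_\nu$.

If $|b_\nu|=O(r_\nu)$ along a subsequence, take $b'_\nu=0$ and the embeddings $y\mapsto r_\nu y$. Otherwise $r_\nu/|b_\nu|\to0$, and we may assume that $b_\nu/|b_\nu|$ converges to a unit vector $b\in Z'$. Its stabilizer is a proper subgroup of $H$, since $V'$ contains no non-zero fixed vector. So the induction hypothesis applies to the $H$-manifold $V'$, the points $b_\nu/|b_\nu|$ and the scales $r_\nu/|b_\nu|$. Multiplying the resulting points and embeddings by $|b_\nu|$ proves the claim, because the action on $V'$ is linear and $Z'$ is a cone.

Let $\Theta'_\nu$ and $\Lambda'$ be the embeddings and the subspace given by the claim. We put $p_\nu=\kappa(\xi_\nu,0,a_\nu,b'_\nu)$ and
\[
\Theta_\nu(\xi,\alpha,a,y)=\kappa\big(\xi_\nu+r_\nu\xi,\ r_\nu\alpha,\ a_\nu+r_\nu a,\ \Theta'_\nu(y)\big)
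\]
wherever this is defined. These maps satisfy Definition \ref{def:flat} with $\Lambda=\m\times\{0\}\times\{0\}\times\Lambda'$.
\end{proof}

\subsection{The lower bound}

The next proposition is the analytic core of the paper.

\begin{prop}\label{prop:lower}
There are $R_0,c_0>0$ with the following property. For all sufficiently large $k\in k_0\N$ and all $z\in Z$ there is a point $p\in Z$ with
\[
d_k(z,p)\le R_0,\qquad |W_k(z,p)|\ge c_0\,v_k(p).
\]
\end{prop}

\begin{proof}
Otherwise there are $k_\nu\to\infty$ in $k_0\N$ and $z_\nu\in Z$ such that
\begin{equation}\label{eq:contra}
|W_{k_\nu}(z_\nu,p)|<v_{k_\nu}(p)/\nu\qquad\text{for all }p\in Z\text{ with }d_{k_\nu}(z_\nu,p)\le\nu.
\end{equation}
As $Z$ is compact, we may assume that $z_\nu$ converges. Apply Lemma \ref{lem:flat} with $r_\nu=k_\nu^{-1/2}$ to obtain $p_\nu$, $\Theta_\nu$ and $\Lambda$. By Definition \ref{def:flat}(2), the pullbacks under $\Theta_\nu$ of $k_\nu\omega$ and of the rescaled metric converge in $C^\infty_{\mathrm{loc}}$ to a constant symplectic form $\omega_\infty$ and a Euclidean metric. Each ball $B_{k_\nu}(p_\nu,R)$ is eventually contained in the image of a fixed compact set. In particular, we may assume that $\Theta_\nu^{-1}(z_\nu)$ converges to a point $x\in\R^{2n}$.

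Let $e_\nu$ be an invariant unit section of $L^{k_\nu}$ over $Gp_\nu$. On large balls, trivialize $\Theta_\nu^\ast L^{k_\nu}$ by parallel transport of $e_\nu(p_\nu)$ along the rays from $0$. The rays in $\Lambda$ are mapped into the orbit, along which $e_\nu$ is parallel. Hence $e_\nu\equiv1$ on $\Lambda$ in this trivialization. The connections converge to $d-\frac i2\omega_\infty(v,dv)$, and geodesics converge to line segments. Therefore
\[
Q_{k_\nu}(z_\nu,\Theta_\nu(y))\longrightarrow\exp\Big(-\frac14|x-y|^2+\frac i2\omega_\infty(y,x)\Big)
\]
locally uniformly in $y$.

Let $\mu_\nu$ be the image of $dg/v_{k_\nu}(p_\nu)$ on the orbit $Gp_\nu$. It is the multiple of the Riemannian measure of the orbit which gives mass $1$ to $B_{k_\nu}(p_\nu,1)$. By Definition \ref{def:flat}(3), its pullback under $\Theta_\nu$ converges locally to a positive multiple $dy$ of Lebesgue measure on $\Lambda$. Finally, by Lemma \ref{lem:upper}, the complement of $B_{k_\nu}(z_\nu,R)$ contributes to the integral below an amount which tends to $0$ as $R\to\infty$, uniformly in $\nu$. We conclude that
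\begin{align*}
\frac{|W_{k_\nu}(z_\nu,p_\nu)|}{v_{k_\nu}(p_\nu)}&=\Big|\int_{Gp_\nu}Q_{k_\nu}(z_\nu,q)\,e_\nu(q)\,d\mu_\nu(q)\Big|\\
&\longrightarrow\Big|\int_\Lambda\exp\Big(-\frac14|x-y|^2+\frac i2\omega_\infty(y,x)\Big)dy\Big|.
\end{align*}
The last integral is a value of the Fourier transform of a Gaussian, so it is not zero. Since $d_{k_\nu}(z_\nu,p_\nu)$ is bounded, this contradicts \eqref{eq:contra}.
\end{proof}

\begin{cor}\label{cor:peak}
For all sufficiently large $k\in k_0\N$ and all $z\in Z$ there is an invariant section $\sigma_z$ of $L^k$ with $|\sigma_z(z)|=1$ and
\begin{equation}\label{eq:peak}
|\nabla^j\sigma_z(x)|+k^{1/2}|\nabla^j\db\sigma_z(x)|\le C\,e^{-d_k(x,Gz)^2/7},\qquad0\le j\le3.
\end{equation}
\end{cor}

\begin{proof}
Take $p$ as in Proposition \ref{prop:lower} and a unit vector $e\in L^k_p$, and put $\sigma_z=W_k(\cdot,p)e/|W_k(z,p)|$. Then use \eqref{eq:W} and $d_k(x,Gp)\ge d_k(x,Gz)-R_0$.
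\end{proof}

\subsection{Transversal invariant sections}\label{sec:trans}

We now apply Donaldson's scheme, with orbits in the place of points. It relies on his quantitative version of Sard's theorem.

\begin{thm}[{\cite[Theorem 20]{Do}}]\label{thm:sard}
There are concentric balls $B\subset B^+$ in $\C^n$ and an integer $\ell_0$ with the following property. Let $0<\delta<1/4$, and let $f:B^+\to\C$ satisfy $|f|\le1$ and $\|\db f\|_{C^1}\le\delta|\log\delta|^{-\ell_0}$. Then there is $w\in\C$ with $|w|\le\delta$ such that $|f-w|+|df|\ge\delta|\log\delta|^{-\ell_0}$ on $B$.
\end{thm}

For a section $s$ put $T(s):=|s|+|\nabla s|$. This function is subadditive in $s$, and it is $G$-invariant if $s$ is.

Identify $T_zM$ unitarily with $\C^n$. By \eqref{eq:peak} there is a constant $a>0$ such that $|\sigma_z|\ge1/2$ on the image of $B^+$ under the chart $v\mapsto\exp_z(av/\sqrt k)$. The image of $B$ is a ball $B_k(z,\rho)$, with $\rho$ independent of $k$ and $z$, and we may assume $\rho\le1$.

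Choose a maximal subset $\Gamma\subset Z$ whose orbits have mutual distance at least $\rho$. The sets $G\cdot B_k(z,\rho)$ with $z\in\Gamma$ cover $Z$. Given $x\in M$, choose on each of these orbits a point nearest to $x$ and apply \eqref{eq:pack}. This gives
\begin{equation}\label{eq:count}
\#\{z\in\Gamma:d_k(x,Gz)\le R\}\le C(1+R)^{2n}.
\end{equation}
Call a section \emph{admissible} if it has the form $\sum_{z\in\Gamma}w_z\sigma_z$ with $|w_z|\le1$. By \eqref{eq:peak} and \eqref{eq:count}, admissible sections are invariant and satisfy \eqref{eq:ah} with a fixed constant. For the same reason there is $A\ge1$ such that
\begin{equation}\label{eq:tail}
\sum_{z\in\Gamma,\ d_k(x,Gz)\ge R}T(\sigma_z)(x)\le A\,e^{-R^2/8}\qquad\text{for all }x\in M,\ R\ge0.
\end{equation}

\begin{lem}\label{lem:local}
There are $\ell\in\N$ and $0<\delta_1<1/4$ with the following property. Let $0<\delta\le\delta_1$, and let $k$ be large in terms of $\delta$. For every admissible $s$ and every $z\in\Gamma$ there is $w\in\C$ with $|w|\le\delta$ such that
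\[
T(s-w\sigma_z)\ge\delta|\log\delta|^{-\ell}\qquad\text{on }G\cdot B_k(z,\rho).
\]
\end{lem}

\begin{proof}
In the above chart, $f=s/\sigma_z$ is a function on $B^+$ whose $C^2$-norm is bounded by a constant $A_0\ge1$. The structure $I$ differs from the standard one by $O(k^{-1/2})$ in $C^1$. Hence $\|\db f\|_{C^1}=O(k^{-1/2})$ for the standard structure, by \eqref{eq:ah} and \eqref{eq:peak}. Apply Theorem \ref{thm:sard} to $f/A_0$ and $\delta/A_0$. It yields $|w|\le\delta$ with
\[
|f-w|+|df|\ge\delta\,|\log(\delta/A_0)|^{-\ell_0}\qquad\text{on }B.
\]
As $\sigma_z^{-1}$ is bounded in $C^1$, we have $T(s-w\sigma_z)\ge c(|f-w|+|df|)$. This gives the claim on $B_k(z,\rho)$, with $\ell=\ell_0+1$ and $\delta_1$ small. It extends to $G\cdot B_k(z,\rho)$ by invariance.
\end{proof}

\begin{prop}\label{prop:section}
There is $\eta>0$ such that for all sufficiently large $k\in k_0\N$ some admissible section satisfies \eqref{eq:tr}.
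\end{prop}

\begin{proof}
Starting from $\delta_1$, define recursively
\[
x_j=|\log\delta_j|,\qquad\eta_j=\delta_jx_j^{-\ell},\qquad\delta_{j+1}=\eta_j/(8A).
\]
Then $\delta_{j+1}\le\delta_j/8$ and $x_{j+1}\le x_j+C\sqrt{x_j}$, so that $x_j\le Cj^2$.

Let $R\ge2$. By \eqref{eq:count} and greedy coloring, we can split $\Gamma$ into classes $\Gamma_1,\dots,\Gamma_N$ in each of which the orbits have mutual distance at least $R$. Here $N\le CR^{2n}$, and by allowing empty classes we take $N$ independent of $k$. Since $x_N$ grows at most polynomially in $R$, we can fix $R$ such that
\begin{equation}\label{eq:R}
A\,e^{-(R-1)^2/8}\le\tfrac12x_N^{-\ell}.
\end{equation}
Let $k$ be so large that Lemma \ref{lem:local} applies to $\delta_1,\dots,\delta_N$. Put $s_0=0$ and
\[
s_j=s_{j-1}-\sum_{z\in\Gamma_j}w_z\sigma_z,
\]
where $w_z$ is given by the lemma for $s_{j-1}$, $z$ and $\delta_j$. All $s_j$ are admissible.

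Let $z\in\Gamma_j$. On $G\cdot B_k(z,\rho)$ we have $T(s_{j-1}-w_z\sigma_z)\ge\eta_j$. By \eqref{eq:tail} and \eqref{eq:R}, the other points of $\Gamma_j$ lower this bound by at most $\eta_j/2$. The later steps lower it by at most $A\sum_{i>j}\delta_i\le\eta_j/4$. Therefore $T(s_N)\ge\eta_N/4$ on $Z$.
\end{proof}

\section{Geometry of the zero set}\label{sec:4}

In this section $s$ is any invariant section satisfying \eqref{eq:ah} and \eqref{eq:tr}, and $k$ is large in terms of the constants occurring there. The function $T(s)$ is uniformly Lipschitz. After halving $\eta$ we may therefore assume that
\[
T(s)\ge\eta\qquad\text{on }U:=\{x:d_k(x,Z)<2\rho_0\}
\]
for a constant $\rho_0>0$. We put $D:=U\cap s^{-1}(0)$ and $\D:=(Z\cap D)/G$.

\subsection{A neighborhood of the zero set}\label{sec:near}

\begin{lem}\label{lem:tube}
The set $D$ is an invariant symplectic submanifold of codimension $2$, closed in $U$, whose tangent spaces lie within $O(k^{-1/2})$ of $I$-complex hyperplanes. Its quotient $\D$ has property (1) of Theorem \ref{thm:1}.
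\end{lem}

\begin{proof}
On $D$ we have $|\nabla s|\ge\eta$ and $|\db s|=O(k^{-1/2})$, which gives the first assertion. It also shows that $\nabla s$ identifies the normal bundle of $D$ with $\pi:L^k|_D\to D$, preserving the $G$-action and the orientation.

On this bundle let $r$ be the norm, and let $\vartheta$ be the angular form of the connection. Then $d\vartheta=-k\pi^\ast\omega$, and $\vartheta(\widetilde X)=k\pi^\ast J(X)$ by \eqref{eq:kostant}. The form $\pi^\ast\omega+\frac12d(r^2\vartheta)$ is smooth and invariant, and it is symplectic near the zero section. Its momentum map is
\[
\big(1-\tfrac12kr^2\big)\,\pi^\ast\J .
\]
By the equivariant symplectic neighborhood theorem, a neighborhood of $D$ in $M$ is equivariantly symplectomorphic to a neighborhood of the zero section, by a map which is the identity on $D$. The momentum maps agree on $D$, hence near $D$. So a neighborhood of the compact set $Z\cap D$ in $Z$ is equivariantly homeomorphic to a disc bundle in $L^k|_{Z\cap D}$.

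The stabilizers act trivially on the fibers of this bundle. It therefore descends to a disc bundle over $\D$, and each vector has the same stabilizer as its base point. Thus the fibers lie in strata, and $\D$ meets each stratum in codimension $2$. The components of these intersections are the strata of the symplectic quotient of $D$, so they are symplectic.
\end{proof}

\subsection{The complement of the zero set}\label{sec:compl}

Put $N:=\{z\in Z:|s(z)|\ge\eta/3\}$.

\begin{prop}\label{prop:flow}
There is an equivariant flow $F_t$ on $Z$ which fixes $Z\cap D$ pointwise and has the following properties.
\begin{enumerate}[leftmargin=*]
\item[(a)] One has $\frac{d}{dt}\log|s\circ F_t|\le-c$ as long as $0<|s\circ F_t|\le\eta/2$.
\item[(b)] Let $S$ be the compact set of points $z$ with $F_t(z)\in N$ for all $t\ge0$, and let $\Sk:=S/G$. For each stratum $\Sigma$, the set $\Sk\cap\Sigma$ is contained in a countable union of isotropic submanifolds of $\Sigma$.
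\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the Liouville form of $s$.} On $U\setminus D$ define the invariant function $\phi_0=-\log|s|$ and the invariant real $1$-form $\lambda$ by
\[
\nabla s=-(d\phi_0+i\lambda)\,s .
\]
The curvature condition, formula \eqref{eq:kostant} and the definition of $\db$ give
\begin{equation}\label{eq:lambda}
d\lambda=k\omega,\qquad\lambda(\widetilde X)=-kJ(X),\qquad\lambda+d\phi_0\circ I=-2\,\mathrm{Im}\,(\db s/s).
\end{equation}
Thus the Liouville field of $\lambda$ is close to the gradient of $\phi_0$. Near the critical points of $\phi_0$ it need not be gradient-like, and we correct this next.

\emph{Step 2: correction by Moser's method.} On a closed $G$-manifold, the invariant functions all of whose critical orbits are non-degenerate are $C^\infty$-dense among invariant functions \cite[Lemma 4.8]{Wa}. Apply this to the double of a compact invariant neighborhood of $\overline U$. We obtain, on $U_1:=U\cap\{|s|>\eta/8\}$, an invariant function $\phi$ with non-degenerate critical orbits such that $\|\phi-\phi_0\|_{C^3}\le k^{-1/2}$. Put
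\[
\lambda_1:=-d\phi\circ I,\qquad\lambda_t:=\lambda+t(\lambda_1-\lambda).
\]
By \eqref{eq:ah} and \eqref{eq:lambda} we have $\|\lambda_1-\lambda\|_{C^2}=O(k^{-1/2})$ on $U_1$. So the forms $d\lambda_t$, $0\le t\le1$, are symplectic and tame $I$. The invariant vector fields $X_t$ defined by $\iota_{X_t}d\lambda_t=\lambda-\lambda_1$ are $O(k^{-1/2})$ in $C^1$.

Their flow $\Psi_t$ is defined up to time $1$ on the set where $d_k(\cdot,Z)<\rho_0$ and $|s|>\eta/6$. On this set Cartan's formula yields
\[
\Psi_1^\ast\lambda_1=\lambda+dh,\qquad h:=\int_0^1\Psi_t^\ast\big(\lambda_t(X_t)\big)\,dt .
\]
The function $h$ is invariant, and $\|h\|_{C^1}=O(k^{-1/2})$.

Let $\chi_1$ be a fixed cutoff function of $|s|$ which vanishes for $|s|\le\eta/5$ and equals $1$ for $|s|\ge\eta/4$. On $\{d_k(\cdot,Z)<\rho_0\}\setminus D$ define an invariant form $\lambda'$ and an invariant vector field $Y$ by
\[
\lambda':=\lambda+d(\chi_1h),\qquad\iota_Y(k\omega)=\lambda'.
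\]
As $\chi_1h$ is invariant, we still have $\lambda'(\widetilde X)=-kJ(X)$. Hence the local flow $\Phi_t$ of $Y$ satisfies
\begin{equation}\label{eq:scale}
\Phi_t^\ast\lambda'=e^t\lambda',\qquad\J\circ\Phi_t=e^t\J .
\end{equation}
Near $D$ we have $|s|^2\lambda'=-\mathrm{Im}\langle\nabla s,s\rangle$. So $|s|^2Y$ extends smoothly by zero across $D$. Its flow preserves the compact set $Z$ by \eqref{eq:scale}, and we let $F_t$ be this flow on $Z$.

\emph{Step 3: proof of (a).} Where $0<|s|\le\eta/2$ we have $|\nabla s|\ge\eta/2$. By \eqref{eq:lambda},
\[
|\nabla s|\le2|s|\,|d\phi_0|+O(k^{-1/2}),\qquad|s|\,|Y-\mathrm{grad}\,\phi_0|=O(k^{-1/2}).
\]
It follows that $|s|\,|d\phi_0|\ge\eta/5$, and that $|s|^2\,Y\phi_0\ge\eta^2/50$. This is (a). In particular, $N$ is invariant under the backward flow.

\emph{Step 4: the zeros of $Y$.} Near $N$ we have $\lambda'=\Psi_1^\ast\lambda_1$. Put $\psi=\phi\circ\Psi_1$, and let $\mathsf b$ be the pullback under $\Psi_1$ of the bilinear form $d\lambda_1(\cdot,I\cdot)$. This form is positive definite, though not necessarily symmetric. The definition of $\lambda_1$ gives
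\[
\mathsf b(Y,\cdot)=d\psi .
\]
So $\psi$ increases strictly along $Y$, except on its critical orbits, which are the zeros of $Y$. Finitely many of them lie in $N$. The forward trajectory of each point of $S$ therefore tends to one of these orbits.

Let $O=Gz$ be such an orbit, let $H=G_z$, and let $\mathsf A$ be the linearization of $Y$ at $z$. Then $\mathsf b(\mathsf Au,\cdot)=\mathrm{Hess}\,\psi(u,\cdot)$. Hence $\ker\mathsf A=T_zO$, and
\[
\mathrm{Hess}\,\psi(u,\mathsf Au)=\mathsf b(\mathsf Au,\mathsf Au)>0\qquad\text{for }u\notin T_zO.
\]
Thus the quadratic form $\mathrm{Hess}\,\psi$ increases strictly along every non-zero trajectory of the linear flow induced on $T_zM/T_zO$. This flow has no non-zero stationary or periodic trajectory, so it is hyperbolic.

\emph{Step 5: proof of (b).} Write a tube around $O$ as $G\times_HE$ with a slice $E$, and let $\m$ be an $H$-invariant complement of the Lie algebra of $H$. Along $E$, decompose $Y$ into a vector in the directions of $\m$ and an $H$-invariant field tangent to $E$. Let $f_t$ be the flow of the latter. Then $\Phi_t(y)\in G\cdot f_t(y)$ for $y\in E$.

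By Step 4, $z$ is a hyperbolic fixed point of $f_t$. Let $E^s\subset E$ be a small $H$-invariant local stable manifold, and put $O^s:=G\cdot E^s$. Since $|\J|$ stays bounded along the forward trajectories in $O^s$, relation \eqref{eq:scale} forces $O^s\subset Z$. So $\lambda'$ vanishes on the orbit directions at the points of $O^s$.

For $u$ tangent to $E^s$, relation \eqref{eq:scale} now gives $e^t\lambda'(u)=\lambda'(df_t\,u)$. The right hand side is bounded as $t\to\infty$. Hence $\lambda'$ vanishes on $O^s$, and so does $k\omega=d\lambda'$.

It follows that $S$ is covered by the countably many invariant isotropic submanifolds $\Phi_{-j}(O^s)\subset Z$, $j\in\N$. The orbit type submanifolds of each of these descend to isotropic submanifolds of the strata of $\M$.
\end{proof}

\begin{cor}\label{cor:vanish}
Let $\mathcal F$ be a bounded complex of sheaves on $\M$ whose cohomology sheaves are locally constant on the strata. Suppose that $\mathcal H^j(\mathcal F)|_\Sigma=0$ for $j>m-\frac12\dim\Sigma$ and every stratum $\Sigma$. Then $H^i(\M\setminus\D;\mathcal F)=0$ for $i>m$.
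\end{cor}

\begin{proof}
The flow $F_t$ descends to a flow on $\M$ which preserves the strata. Put $\mathscr N=N/G$, and let $\mathscr B\subset\mathscr C$ be the subsets of $\M$ on which $|s|=\eta/3$ and $0<|s|\le\eta/3$, respectively.

By Proposition \ref{prop:flow}(a), the flow defines a proper continuous bijection $\mathscr B\times[0,\infty)\to\mathscr C$, hence a homeomorphism. The cohomology sheaves of $\mathcal F$ are constant along the half-lines. Therefore $H^\ast(\mathscr C;\mathcal F)\cong H^\ast(\mathscr B;\mathcal F)$, see \cite[Proposition 2.7.8]{KS}. By the Mayer--Vietoris sequence of the closed cover $\M\setminus\D=\mathscr N\cup\mathscr C$, restriction from $\M\setminus\D$ to $\mathscr N$ is an isomorphism in cohomology.

The same argument applies to the compact sets $F_{-t}(\mathscr N)$, $t\ge0$, which decrease to $\Sk$. Passing to the direct limit gives
\[
H^\ast(\M\setminus\D;\mathcal F)\cong H^\ast(\Sk;\mathcal F).
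\]

Let $\Sigma$ be a stratum of dimension $2d$. By Proposition \ref{prop:flow}(b) and the countable sum theorem of dimension theory, the locally compact space $\Sk\cap\Sigma$ has covering dimension at most $d$. Its cohomology with compact supports therefore vanishes in degrees above $d$, for every sheaf \cite[Section II.16]{Br}. The hypercohomology spectral sequence gives $H^i_c(\Sk\cap\Sigma;\mathcal F)=0$ for $i>d+(m-d)=m$. Filtering the compact space $\Sk$ by the dimension of the strata, we obtain $H^i(\Sk;\mathcal F)=0$ for $i>m$.
\end{proof}

\section{Proof of the main results}\label{sec:5}

\subsection{Proof of Theorem \ref{thm:2}}

The existence of $s$ is Proposition \ref{prop:section}. Let $s$ be any invariant section satisfying \eqref{eq:ah} and \eqref{eq:tr}, with $k$ large, and let $\M$ have pure dimension $2m$. We verify the four properties in Theorem \ref{thm:1}.

Property (1) is Lemma \ref{lem:tube}.

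For (2), let $\dim\Sigma=2d$ and $i<d$, and consider a map of pairs $(B^i,\partial B^i)\to(\Sigma,\Sigma\cap\D)$. The closed set $\Sk\cap\Sigma$ is disjoint from $\D$ and lies in countably many submanifolds of dimension at most $d$. Since $i+d<2d$, a small homotopy relative to $\partial B^i$ moves the image off $\Sk$. By compactness and Proposition \ref{prop:flow}(a), the flow $F_t$ then carries the image into the disc bundle of Lemma \ref{lem:tube} in finite time. Finally, the radial contraction of the discs moves it into $\D$. Both homotopies preserve $\Sigma$ and fix $\D$, which proves (2).

Property (3) is Corollary \ref{cor:vanish}, applied to the constant sheaf $\Z$ and, by \eqref{eq:supp}, to $\IC$.

For (4), apply Poincar\'e duality \cite{GM1} on the oriented pseudomanifold $\M\setminus\D$. Together with (3), it gives $H^i_c(\M\setminus\D;\IC)=0$ for $i<m$. By (1), the inclusion $\D\subset\M$ is normally non-singular, so $\IC|_\D$ is the intersection complex of $\D$ \cite[Section 5.4]{GM1}. The claim follows from the exact sequence
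\[
H^i_c(\M\setminus\D;\IC)\longrightarrow IH^i(\M)\longrightarrow IH^i(\D)\longrightarrow H^{i+1}_c(\M\setminus\D;\IC).
\]
\qed

\subsection{Proof of Theorem \ref{thm:1} and Corollary \ref{cor:1}}

Fix an invariant almost complex structure compatible with $\omega$, and choose $\omega'$ as in Lemma \ref{lem:rational}. If $\omega'$ is close enough to $\omega$, polar decomposition gives a nearby invariant almost complex structure $I'$ which is compatible with $\omega'$. It is tamed by $\omega$ on a compact neighborhood of $Z$.

Apply Theorem \ref{thm:2} to $(N\omega',N\J)$ and $I'$. The zero level and the strata are unchanged. By Lemma \ref{lem:tube}, the tangent spaces of $D$ are within $O(k^{-1/2})$ of $I'$-complex hyperplanes. Hence $D$ is also symplectic for $\omega$ when $k$ is large, with momentum map $\J|_D$, and $\D$ is its symplectic quotient. So $\D$ meets the strata in submanifolds which are symplectic for the original reduced forms. All other assertions of Theorem \ref{thm:1} are independent of the symplectic form.

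By property (1), $\D$ has pure dimension $2m-2$, and its strata have the same codimensions as the strata of $\M$ containing them. The zero level $Z\cap D$ is compact, so Theorem \ref{thm:1} applies to $D$ in turn. Applying it $m-l$ times proves Corollary \ref{cor:1}. \qed

\subsection{Proof of Theorem \ref{thm:3}}

Let $I$ be the complex structure, and let $P_k(x,y)$ be the Bergman kernel of $H^0(M,L^k)$ with respect to $\omega^n/n!$. We use two known estimates. By \cite{MM} and \cite{DLM}, respectively,
\[
|P_k(x,y)|\le Ck^ne^{-c\,d_k(x,y)},\qquad\lim_{k\to\infty}\ \sup_{d_k(x,y)\le R}\big|(2\pi/k)^nP_k(x,y)-Q_k(x,y)\big|=0
\]
for every $R$. The orthogonal projection onto the invariant sections has the kernel
\[
P^G_k(x,p)=\int_GP_k(x,gp)\circ g\,dg,\qquad P_k^G(z,z)=\sum_i|s_i(z)|^2 .
\]
By Lemma \ref{lem:upper} we obtain, uniformly in $x\in M$ and $p\in Z$,
\[
|P_k^G(x,p)|\le Ck^nv_k(p),\qquad(2\pi/k)^nP^G_k(x,p)=W_k(x,p)+o(v_k(p)).
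\]
The first relation gives the upper bound.

For the lower bound, let $z\in Z$ and choose $p$ as in Proposition \ref{prop:lower}. The second relation shows that $|P_k^G(z,p)|\ge ck^nv_k(p)$ for large $k$. By the Cauchy--Schwarz inequality,
\[
P_k^G(z,z)\ge\frac{|P_k^G(z,p)|^2}{P_k^G(p,p)}\ge c\,k^nv_k(p).
\]
Finally, $d_k(gz,z)<1$ implies $d_k(gp,p)<1+2R_0$. So Lemma \ref{lem:upper} gives $v_k(z)\le Cv_k(p)$, which completes the proof. \qed

\section*{Index of Notation}

\noindent
\begin{tabular}{lll}
$Z$, $\M$ & Zero level of $\J$ and its quotient & Section 1\\
$D$, $\D$ & Invariant hypersurface and its quotient & Theorem \ref{thm:1}\\
$I$, $d_k$ & Almost complex structure, rescaled distance & Section 1\\
$L$, $k_0$ & Prequantum line bundle, power which descends to $\M$ & Section \ref{sec:preq}\\
$v_k(z)$ & Measure of the elements moving $z$ by less than $1$ & Eq.\ \eqref{eq:vk}\\
$Q_k$, $W_k$ & Gaussian kernel, pointwise Witten integral & Section 2.3\\
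$\sigma_z$ & Invariant section concentrated near $Gz$ & Corollary \ref{cor:peak}\\
$T(s)$ & The function $|s|+|\nabla s|$ & Section \ref{sec:trans}\\
$F_t$, $\Sk$ & Flow on $Z$, skeleton of $\M\setminus\D$ & Proposition \ref{prop:flow}
\end{tabular}

\end{document}
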